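# Global well-posedness of the three-dimensional non-resistive MHD system near an open potential field in an exterior domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The incompressible viscous MHD system without magnetic diffusion is studied outside a smooth obstacle in $\mathbb R^3$, with the no-slip boundary condition. The equilibrium is any decaying potential field which has no zeros and crosses the boundary transversally outward. It has finite energy, and its stabilizing effect vanishes at infinity. Small smooth perturbations are shown to exist globally and to relax to the potential field, with no symmetry assumption and no condition on the field lines of the initial data. The $L^2$ norm of the perturbation decays like $t^{-1/8}$. This rate is attained whenever the perturbation changes the way in which field lines connect the boundary to infinity.

## 1. Introduction and the main results

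A viscous, perfectly conducting fluid in a domain $\Omega\subset\mathbb R^3$ is governed by

$$
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla P=B\cdot\nabla B,\\
B_t+u\cdot\nabla B=B\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}B=0,\qquad u|_{\partial\Omega}=0 .
\end{cases}\tag{1.1}
$$

Here $u$, $B$ and $P$ are the velocity, the magnetic field and the total pressure, and the viscosity has been scaled to one. This is the basic model of magnetic relaxation [15]. Since $B$ is neither diffused nor damped, global solutions are hard to construct even for small data.

Following Bardos, Sulem and Sulem [2] in the ideal case, most results rely on a uniform background field. Lin, Xu and Zhang [14] and Xu and Zhang [23] treated $\mathbb R^2$ and $\mathbb R^3$ under an integral condition along the initial field lines. That condition was removed by Ren *et al.* [18] and by Abidi and Zhang [1], and decay was studied further in [9]. See [8, 16] for periodic boxes, [13] for recent progress on the compressible system, and [12] for axisymmetric solutions with a purely azimuthal field. Non-constant equilibria in two dimensions have been considered by Qiao and Zhou [17], Cai, Han and Zhao [5], and Cai and Song [6].

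Less is known with a boundary. Ren, Xiang and Zhang [19] considered a strip. The work closest to ours is that of Tan and Wang [22]. They proved the stability of a uniform field crossing a flat layer, for initial fields obtained from it by a small displacement in a Sobolev space, and they posed the problem of curved boundaries. In exterior domains there are results for the resistive system [11] and for static equilibria [20]. As far as we know, there is no stability theorem for (1.1) in an exterior domain, nor for any finite-energy equilibrium in an unbounded three-dimensional domain.

We prove such a theorem for fields whose lines run from an obstacle to infinity, as in the open corona of a star. Let $\Omega$ be a smooth exterior domain with $0\notin\overline\Omega$, let $r=|x|$, and let $n$ be the unit normal pointing into $\Omega$. We assume that $\bar B=\nabla\Phi$, where $\Phi\in C^\infty(\overline\Omega)$ and

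$$
\Delta\Phi=0,\qquad \lim_{r\to\infty}\Phi=0,\qquad \bar B\neq0\ \text{ in }\overline\Omega,\qquad \bar B\cdot n>0\ \text{ on }\partial\Omega. \tag{1.2}
$$

The size of $\bar B$ is arbitrary. Write $[v,v']=v\cdot\nabla v'-v'\cdot\nabla v$. With $b=B-\bar B$ and $p=P-|\bar B|^2/2$, the equations become

$$
u_t+u\cdot\nabla u-\Delta u+\nabla p=B\cdot\nabla b+b\cdot\nabla\bar B,\qquad b_t=[B,u]. \tag{1.3}
$$

We use the notation

$$
|f|_k=\sum_{i\le k}r^i|\nabla^if|,\qquad \|f\|_k=\big\||f|_k\big\|_{L^2(\Omega)},\qquad \|f\|=\|f\|_0 .
$$

Data $(u_0,b_0)\in H^{131}$ are called *compatible* if they are divergence free, $b_0\cdot n=0$ on $\partial\Omega$, and the values $\partial_t^ju|_{t=0}$ computed from (1.3) vanish on $\partial\Omega$ for $0\le j\le65$. The second condition says that $\bar B$ is the potential field with the same boundary flux as $B_0=\bar B+b_0$. The third is necessary for a solution of this regularity. We have not tried to reduce the number of derivatives.

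**Theorem 1.1.** *Assume (1.2). There are $\varepsilon_0,C>0$, depending only on $\Omega$ and $\bar B$, with the following property. If $(u_0,b_0)$ is compatible and*

$$
\varepsilon:=\|ru_0\|_{131}+\|r^2b_0\|_{131}\le\varepsilon_0,
$$

*then (1.1) has a unique global solution with $(u,b)\in C([0,\infty);H^{131})$. It satisfies*

$$
\sup_{t,x}r^2|b(t,x)|+\sup_x\int_0^\infty|\nabla u(t,x)|\,dt\le C\varepsilon, \tag{1.4}
$$

$$
\|(u,b)\|+(1+t)^{1/2}\|\nabla u\|+(1+t)\|(u_t,b_t)\|\le C\varepsilon(1+t)^{-1/8}. \tag{1.5}
$$

**Remark 1.2.** The function $x\cdot\bar B$ is harmonic, so it is positive as soon as it is positive on $\partial\Omega$. Thus (1.2) holds outside a ball for *every* smooth positive boundary flux. It also holds outside any strictly star-shaped obstacle if $\Phi|_{\partial\Omega}=-1$. Fields with lines that return to the boundary, such as the dipole, are not covered, and neither are bounded domains.

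**Remark 1.3.** Reversing the sign of $B$ on the field lines issued from a fixed measurable part of $\partial\Omega$ preserves (1.1) in the sense of distributions. Theorem 1.1 therefore also gives global weak solutions near the split monopole $\operatorname{sgn}(x_3)\,x/r^3$, which carries a current sheet and has zero net flux.

It is natural to ask whether the slow rate in (1.5) is the true one. In the setting of Theorem 1.1, the line of $B_0$ issued from $y\in\partial\Omega$ goes to infinity in a definite direction $\omega_{B_0}(y)\in\mathbb S^2$. Define $\omega_{\bar B}$ in the same way.

**Theorem 1.4.** *Under the assumptions of Theorem 1.1, suppose that the maps $\omega_{B_0}$ and $\omega_{\bar B}$ are different. Then there is $c>0$, depending on the data, such that*

$$
c(1+t)^{-1/8}\le\|b(t)\|\le C\varepsilon(1+t)^{-1/8}\qquad\text{for all }t\ge0 .
$$

Section 2 explains the method and Section 3 collects the tools. Theorem 1.1 is proved in the four subsections of Section 4, and Theorem 1.4 in Section 5.

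## 2. Idea of the proofs

This section is only a guide. If $\xi$ denotes the fluid displacement, the linearization of (1.3) is

$$
\xi_{tt}-\Delta\xi_t+\nabla q=\operatorname{curl}[\bar B,\xi]\times\bar B,\qquad u=\xi_t,\quad b=[\bar B,\xi].
$$

The combination $[\bar B,\xi]$ is dissipated, but the full gradient of $\xi$ is not. Since $|\bar B|\approx r^{-2}$, relaxation at radius $r$ takes a time $r^4$.

A general localized $b_0$ corresponds to a displacement of size $\varepsilon r$ at infinity, that is, to a braiding of the field lines. The flow cannot undo this braid, and pushes it out to the radius $L=t^{1/4}$. There $|b|\approx\varepsilon L^{-2}$, which gives $\|b\|\approx\varepsilon t^{-1/8}$. At the same radius $|\nabla u|\approx\varepsilon/t$, so one cannot expect the usual bound $\nabla u\in L^1(\mathbb R_+;L^\infty)$. However, each particle meets the front only once. We shall therefore bound $\int|\nabla u|\,dt$ along trajectories. This requires decay estimates with no loss in the exponent.

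In place of $\xi$ we use the perturbations $z_j$ of vector fields $Z_j$ that preserve the magnetic flux, and we transport these fields with the fluid. Then $[B,z_j]$ is exactly a derivative of $b$, and the $z_j$ are divergence-free multipliers. Their growing part is removed beyond the front. Transported vector fields go back to Chemin [7], and auxiliary frozen-in fields were used for (1.1) in [14, 23]. A time-independent corrector appears in [1].

All energies are allowed to grow like $t^{3/4}$. At lowest order we use Schonbek's Fourier splitting [21] and the symmetry of the magnetic force operator [3]. The defect in this symmetry is the total force, which decays faster than $b$. At highest order, normal derivatives are recovered from the sum of the viscous and magnetic stresses, as in the compressible part of [22]. Interpolation between the two orders gives the pointwise bound on $\nabla u$.

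## 3. Preliminaries

**Notation.** Put $N=127$, $\tau=1+t$, $L=\tau^{1/4}$ and $J=\operatorname{curl}b$. The $L^2$ product is $\langle\cdot,\cdot\rangle$. Constants in $\lesssim$ and $\approx$ depend only on $\Omega$ and $\bar B$. A vector field is *admissible* if it is divergence free and vanishes on $\partial\Omega$. Such fields are extended by zero.

Fix $R_0\ge1$ with $\partial\Omega\subset\{r<R_0\}$. A *shell* $A$ is either $\Omega\cap\{r<R_0\}$ or a set $\{2^iR_0<r<2^{i+1}R_0\}$ with $i\ge0$, and $\|f\|_{k,A}=\||f|_k\|_{L^2(A)}$. After rescaling, the Sobolev, interpolation and interior div–curl estimates hold uniformly on shells. So does Moser's inequality: if $i+k\le l$, $i\le l-k_0$ and $k\le l-i_0$, then

$$
\big\||f|_i|g|_k\big\|_{L^2(A)}\lesssim\sup_A|f|_{i_0}\,\|g\|_{l-i_0,A}+\sup_A|g|_{k_0}\,\|f\|_{l-k_0,A}. \tag{3.1}
$$

We always apply (3.1) shell by shell and then sum by the Cauchy–Schwarz inequality.

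For admissible $v\in H^1$ we have

$$
\|v/r\|\lesssim\|\nabla v\|,\qquad \|rv\|\lesssim\|r^2\operatorname{curl}v\|. \tag{3.2}
$$

The first is Hardy's inequality. For the second, let $g$ be the Fourier transform of $\operatorname{curl}v$. Then $g(0)=0$ and $|\nabla\hat v|\lesssim|\nabla g|/|k|+|g|/|k|^2$, and Hardy's inequality bounds both terms in $L^2$ by $\|\nabla^2g\|_{L^2}$.

For even $k$ and $t\ge1$ set

$$
|\!|\!|f|\!|\!|_k^2=\sum_{2j\le k}\int_0^t\|\partial_t^jf\|_{H^{k-2j}}^2 .
$$

The interpolation and Moser inequalities hold for these norms uniformly in $t\ge1$, a time derivative counting twice [4].

**Lemma 3.1.** *If $v$ is admissible and regular, $v_t-\Delta v+\nabla q=g$, and $k$ is even, then*

$$
|\!|\!|v|\!|\!|_{k+2}\lesssim|\!|\!|g|\!|\!|_k+|\!|\!|v|\!|\!|_0+\sum_{2j\le k}\|\partial_t^jv(0)\|_{H^1}.
$$

*Proof.* For $2j\le k$, apply $\partial_t^j$ and test with $\partial_t^{j+1}v$. This bounds $|\!|\!|\partial_t^{j+1}v|\!|\!|_0$. Then use, for decreasing $j$, the stationary Stokes estimate [10]

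$$
\|\partial_t^jv\|_{H^{l+2}}\lesssim\|\partial_t^j(g-v_t)\|_{H^l}+\|\partial_t^jv\|,\qquad l=k-2j.\qquad\square
$$

The local theory is standard, and we only recall it.

**Proposition 3.2.** *Compatible data with $\varepsilon<\infty$ generate a unique maximal solution $(u,b)\in C([0,T^*);H^{131})$. The norms $|\!|\!|u|\!|\!|_{132}$, $\|ru\|_{131}$, $\|ru_t\|_{129}$ and $\|r^2b\|_{131}$ are locally bounded, and $b\cdot n=0$ on $\partial\Omega$. If $T^*<\infty$, then $\|(u,b)\|_{H^N}$ is unbounded. For small $\varepsilon$ one has $T^*>1$, and all these norms are $O(\varepsilon)$ on $[0,1]$.*

One iterates between the Stokes system and the transport equation for $B$, which needs no boundary condition. Moser's inequality gives the continuation criterion. The weights are propagated by energy estimates for $\operatorname{curl}u$ and $b$ with truncated weights, together with (3.2). This regularity and decay justify the integrations by parts below.

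We next straighten the field lines of $\bar B$.

**Lemma 3.3.** *There are $m>0$ and a diffeomorphism $(s,\omega):\overline\Omega\to[0,\infty)\times\mathbb S^2$ such that $\bar B=\partial_s$ and $dx=m\,ds\,d\omega$. Moreover $\omega=x/r+O(1/r)$, and for each $k$ and every vector $v$,*

$$
1+s\approx r^3,\quad |s|_k\lesssim r^3,\quad|\omega|_k\lesssim1,\quad |v|\approx r^{-2}|v\cdot\nabla s|+r|v\cdot\nabla\omega|. \tag{3.3}
$$

*Proof.* Add a sphere at infinity to $\overline\Omega$, using the coordinates $\varrho=1/r$ and $\vartheta=x/r$. By the Kelvin transform, $\Phi=-\varrho\,h(\varrho\vartheta)$ with $h$ harmonic near $0$. The number $m=h(0)$ is positive, since $4\pi m$ is the flux of $\bar B$. Hence

$$
V=r^4\bar B=\Phi_\varrho\,\partial_\varrho+\varrho^{-2}\nabla_\vartheta\Phi
$$

is smooth on the compactified domain. It enters transversally through $\partial\Omega$, leaves transversally through $\{\varrho=0\}$, and satisfies $V\Phi=r^4|\bar B|^2\ge c>0$. Its rescaled flow thus identifies the compactified domain with $[0,1]\times\mathbb S^2$.

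Let $\omega$ be the end point of a field line, and let $s$ be the integral of $r^4$ along the flow of $V$, starting from $\partial\Omega$. The function $r^4$ has a pole of order exactly four at $\varrho=0$, which gives (3.3). The flux form $\iota_{\bar B}dx$ is closed and annihilates $\bar B$. It is therefore the pull-back under $\omega$ of its value $m\,d\vartheta$ at infinity. $\square$

Let $Z_0=s\partial_s$, and let $Z_1,Z_2,Z_3$ generate the rotations of $\omega$. These fields are tangent to $\partial\Omega$, and $|Z_j|_k\lesssim r$. Also $\operatorname{div}Z_0=1$, and $\operatorname{div}Z_j=0$ for $j\ge1$. For a field $V$ of constant divergence put

$$
\mathcal L_Vv=[V,v],\qquad \mathcal L'_Vf=V\cdot\nabla f+\sum_kf_k\nabla V_k,
$$

and let $\hat{\mathcal L}_V=\mathcal L_V+\operatorname{div}V$ and $\hat{\mathcal L}'_V=\mathcal L'_V+\operatorname{div}V$. The operators $\mathcal L_V$ and $\mathcal L'_V$ are the Lie derivatives of vector fields and of one-forms. Hence $\hat{\mathcal L}'_V$ maps gradients to gradients, its adjoint is $-\mathcal L_V$, and

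$$
\begin{aligned}
\hat{\mathcal L}_V[v,v']&=[\hat{\mathcal L}_Vv,v']+[v,\mathcal L_Vv'],\\
\hat{\mathcal L}'_V(\operatorname{curl}f\times v)&=\operatorname{curl}\mathcal L'_Vf\times v+\operatorname{curl}f\times\hat{\mathcal L}_Vv .
\end{aligned}\tag{3.4}
$$

We write $\mathcal L_j=\mathcal L_{Z_j}$. For a word $\alpha$ in $\{0,1,2,3\}$, the symbols $\mathcal L^\alpha$, $Z^\alpha$, etc. denote compositions, with $Z_j$ acting on Cartesian components. Each $\mathcal L_j$ preserves admissibility, and $\hat{\mathcal L}_j\bar B=0$. By (3.3) and interpolation, for each real $a$,

$$
\|r^av\|_k\lesssim\sum_{|\alpha|=k}\|r^a\mathcal L^\alpha v\|+\|r^{a+3}[\bar B,v]\|_{k-1}+\|r^av\|. \tag{3.5}
$$

On $\{s\ge1\}$ the fields $Z_j$ alone control all derivatives $r\partial_i$.

If $\operatorname{div}v=0$ and $\phi$ is admissible, then $[v,\phi]=\operatorname{curl}(\phi\times v)$, so

$$
\langle\operatorname{curl}f\times v,\phi\rangle=-\langle f,[v,\phi]\rangle. \tag{3.6}
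$$

The force in (1.3) equals $J\times B$ up to a gradient. Thus

$$
\langle u_t+u\cdot\nabla u,\phi\rangle+\langle\nabla u,\nabla\phi\rangle+\langle b,[B,\phi]\rangle=0 \tag{3.7}
$$

for admissible $\phi$ with $\|\phi/r\|_1<\infty$. In particular,

$$
\frac d{dt}\big(\|u\|^2+\|b\|^2\big)+2\|\nabla u\|^2=0. \tag{3.8}
$$

**Lemma 3.4.** *Suppose that $\sup r^2|b|_1$ is small. For a function $f$ and a vector field $v$ vanishing on $\partial\Omega$,*

$$
\|r^{a-3}f\|\lesssim\|r^aB\cdot\nabla f\|\quad(a=1,-2),\qquad\quad \|v/r^3\|\lesssim\|[B,v]\| .
$$

*Proof.* We have $B\cdot\nabla s\ge1/2$. Integrate $\operatorname{div}\big((1+s)^{2a/3-1}f^2B\big)$ over $\{s<S\}$. The outer boundary term is nonnegative and $2a/3-1<0$, so the Cauchy–Schwarz inequality gives the first estimate on $\{s<S\}$.

For $y=s$ or $y=\omega$, the function $\bar B\cdot\nabla y$ is constant. Therefore

$$
B\cdot\nabla(v\cdot\nabla y)=[B,v]\cdot\nabla y+v\cdot\nabla(b\cdot\nabla y). \tag{3.9}
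$$

Use $a=-2$ for $s$ and $a=1$ for $\omega$, add the results by (3.3), and absorb the last term. Then let $S\to\infty$. $\square$

**Lemma 3.5.** *There are operators $\Pi_1,\Pi_2,\Pi_3$ such that $v=\sum_{j=1}^3\Pi_j\mathcal L_jv$ for every divergence-free $v$ tangent to $\partial\Omega$. They commute with $[\bar B,\cdot]$, preserve admissibility, and are bounded for the norms $\|r^a\cdot\|_k$ and $\sup r^a|\cdot|_k$.*

*Proof.* The group $SO(3)$ acts by $(s,\omega)\mapsto(s,R\omega)$, preserving $dx$ and $\bar B$. The pull-backs $R^*$ have the last three properties uniformly in $R$. The Haar average of $R^*v$ is invariant, so it has the form $f(s)\partial_s$. It is divergence free and tangent to the boundary, hence zero.

Write $R=\exp(a\cdot Z)$ with $a=a(R)\in\mathbb R^3$ bounded and measurable. Averaging the identity

$$
v-R^*v=-\sum_{j=1}^3a_j\int_0^1\exp(\theta a\cdot Z)^*\mathcal L_jv\,d\theta
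$$

defines the $\Pi_j$. $\square$

## 4. The proof of Theorem 1.1

We first introduce the transported fields and the bootstrap assumption. The next two subsections improve that assumption at lowest and at highest order, and the last one concludes by continuity.

### 4.1. The transported fields and the pointwise estimates

**Lemma 4.1.** *For $0\le j\le3$ there are admissible fields $z_j(t)$ with $|z_j(0)|_{N+1}\lesssim\varepsilon r$ and*

$$
\partial_tz_j=[Z_j+z_j,u],\qquad [B,z_j]=\hat{\mathcal L}_jb. \tag{4.1}
$$

*With $Y_j=Z_j+z_j$, the second identity reads $\hat{\mathcal L}_{Y_j}B=0$.*

*Proof.* Sobolev's inequality gives $|b_0|_{N+2}\lesssim\varepsilon r^{-7/2}$. Hence $B_0\cdot\nabla s\approx1$, and every line of $B_0$ starts on $\partial\Omega$. Solve the second equation of (4.1) at $t=0$ along these lines, with $z_j=0$ on $\partial\Omega$.

Put $\sigma=\log(1+s)$. By (3.9), the pair $\big(z_j\cdot\nabla\sigma,\ z_j\cdot\nabla\omega\big)$ solves a linear transport system in $(\sigma,\omega)$. Its constant part is $\partial_\sigma+\operatorname{diag}(1,0)$, and the remaining coefficients and the source are $O(\varepsilon e^{-\sigma/2})$ in $C^{N+1}$. Gronwall's inequality gives the bound on $z_j(0)$.

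Taking the divergence shows that $B_0\cdot\nabla\operatorname{div}z_j=0$. On the boundary,

$$
(B_0\cdot\nabla s)\operatorname{div}z_j=(\hat{\mathcal L}_jb_0)\cdot\nabla s=0,
$$

because $Z_j$ and $b_0$ are tangent there. So $z_j(0)$ is admissible.

Finally, push $Y_j(0)$ forward by the flow of $u$. This flow carries $B_0$ to $B(t)$, preserves volume and brackets, and fixes the boundary pointwise. All assertions follow. $\square$

Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define

$$
z_j^\sharp=\chi(s/L^3)z_j(0)-\psi_j\bar B,\qquad \partial_s\psi_j=z_j(0)\cdot\nabla\big(\chi(s/L^3)\big),\qquad\psi_j|_{s=0}=0,
$$

and put $\tilde z_j=z_j-z_j^\sharp$. Both $z_j^\sharp$ and $\tilde z_j$ are admissible, and $z_j^\sharp$ is supported in $\{r\gtrsim L\}$. We have $|\psi_j|_{N+1}+\tau|\partial_t\psi_j|_{N+1}\lesssim\varepsilon L^3$, and $\partial_s\psi_j$ is supported in $\{r\approx L\}$. Together with (4.1) at $t=0$, this gives $|z_j^\sharp|_{N+1}\lesssim\varepsilon r$ and

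$$
\|(z_j^\sharp-z_j(0))/r\|_N+\tau\|\partial_tz_j^\sharp/r\|_N+\big\|(r^2+\tau^{1/2})[\bar B,z_j^\sharp]\big\|_{N-1}\lesssim\varepsilon\tau^{3/8}. \tag{4.2}
$$

For $\kappa\in(0,1)$, to be chosen later, set

$$
w=r^2+\frac{r^4\tau}{\kappa^2r^4+\tau},\qquad W=r^2+r^4 .
$$

Uniformly in $\kappa$,

$$
\begin{gathered}
r^2+\min(r^4,\tau)\lesssim w\le r^2+\kappa^{-2}\tau,\qquad |w|_k\lesssim w,\\
0\le w_t\le\kappa^{-2},\qquad 0\le W-w\le\kappa\tau^{-1/2}r^4w^{1/2}.
\end{gathered}\tag{4.3}
$$

With $\tilde z=(\tilde z_0,\dots,\tilde z_3)$, define

$$
\begin{aligned}
\mathcal E_0&=\tau\|(u,b)\|^2+\tau^2\|\nabla u\|^2+\tau^3\|(u_t,b_t,u/r^3)\|^2, &\mathcal D_0&=\tau^3\|\nabla u_t\|^2,\\
\mathcal E&=\|w^{1/2}u\|_N^2+\|r^2b\|_N^2+\|\tilde z/r\|_N^2, &\mathcal D&=\|w^{1/2}u/r\|_{N+1}^2+\|b\|_N^2 .
\end{aligned}
$$

Until the end of Subsection 4.3 we assume that $\varepsilon\le\delta\le\kappa$, that $\delta$ is small, that $1\le T<T^*$, and that

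$$
\mathcal E_0(t)+\mathcal E(t)+\int_0^t(\mathcal D_0+\mathcal D)\le\delta^2\tau^{3/4}\qquad(0\le t\le T). \tag{4.4}
$$

Constants in $\lesssim$ never depend on $\kappa$. We write $X=o(Y)$ if, for fixed $\kappa$, the ratio $X/Y$ tends to zero as $\delta+\varepsilon/\delta\to0$, uniformly in $t$, $T$ and the data.

Put $U=\tau^{-1}(\delta+\tau^{1/8}\mathcal D^{1/2})$. By (4.4), on every time interval $I=\{a\le\tau\le2a\}\cap[0,T]$,

$$
\int_IU\,dt+\Big(\int_I\tau U^2\,dt\Big)^{1/2}\lesssim\delta. \tag{4.5}
$$

**Lemma 4.2.** *We have*

$$
|u|_6\lesssim rU\min(r/L,L/r)^{1/4},\qquad r^2|b|_5+r^{-1}|(z_j,\tilde z_j)|_5\lesssim\delta, \tag{4.6}
$$

*as well as $\|u\|_{H^2}\lesssim\delta$ and $\|u/r\|_2\lesssim\tau^{3/8}U$.*

*Proof.* On a shell of radius $R$, put $u^R(x)=R^{-1}u(Rx)$ and $\lambda=L/R$. By (3.2), (4.3) and (4.4),

$$
\|u^R\|_{L^2}\lesssim U\min(\lambda^{-1/2},\lambda^{3/2}),\qquad\|u^R\|_{H^{128}}\lesssim U(\lambda^{7/2}+\lambda^{3/2}).
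$$

Interpolation gives $\|u^R\|_{H^8}\lesssim U\min(\lambda^{-1/4},\lambda^{3/2})$, and the first bound follows.

Along a trajectory, as long as $r$ stays within a factor two of its initial value, summing (4.5) over dyadic intervals yields $\int|u|_6/r\,dt\lesssim\delta$. Thus $r$ stays in this range up to time $T$. For $(v,V)=(b,\bar B)$ or $(z_j,Z_j)$ we have $v_t+u\cdot\nabla v=v\cdot\nabla u+[V,u]$. Hence, along trajectories,

$$
\frac d{dt}|v|_5\lesssim r^{-1}|u|_6\,(|v|_5+|V|_6).
$$

Gronwall's inequality gives the second bound.

The $H^2$ bound follows by interpolating $\|u\|\le\delta\tau^{-1/8}$ with $\|u\|_{H^N}\lesssim\delta\tau^{3/8}$. For the last bound, use (4.6) on $\{r\le L\}$ and $w\gtrsim\tau$ on $\{r\ge L\}$. $\square$

### 4.2. The decay estimates at lowest order

**Lemma 4.3.** *We have $\|u\|=o(\delta\tau^{-1/8})$.*

*Proof.* Write the momentum equation as $u_t-\Delta u+\nabla p=\operatorname{div}F$, where

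$$
F=B\otimes B-\bar B\otimes\bar B-u\otimes u,\qquad|F|\lesssim r^{-2}|b|+|u|^2. \tag{4.7}
$$

Fix $t$ and put $\rho=R_0L(t)$. For $0<|k|\le1/L(t)$ and a unit vector $a\perp k$, set

$$
h=\operatorname{curl}\Big((1-\chi(r/\rho))\,(e^{ik\cdot x}-1)\,\frac{ik\times a}{|k|^2}\Big),\qquad\phi=ae^{ik\cdot x}-h .
$$

Then $\phi$ is divergence free and vanishes for $r\le\rho$, while $h$ vanishes for $r\ge2\rho$. Moreover $|h|+\rho|\nabla h|+\rho|\nabla\phi|\lesssim1$.

Test the equation on $[0,t]$ with smooth superpositions in $k$ of these fields. For almost every $k$, the function $I=\hat u(k)\cdot a-\langle u,h\rangle$ then satisfies

$$
I'+|k|^2I=-|k|^2\langle u,h\rangle+\langle\nabla u,\nabla h\rangle-\langle F,\nabla\phi\rangle .
$$

By (3.2) and (4.7), the right side is $O\big(\rho^{1/2}\|\nabla u\|+\rho^{-3/2}\|b\|+\rho^{-1}\|u\|^2\big)$. By (4.4), the time integral of this bound is $O(\delta\tau^{1/2})$. Also $|\langle u,h\rangle|\lesssim\delta\rho^{3/2}$. Therefore

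$$
|\hat u(t,k)|\lesssim|\hat u_0(k)|+\delta\tau^{1/2}.
$$

Since $\|\hat u_0\|_{L^6}\lesssim\varepsilon$, splitting the frequencies at $|k|=\nu:=\tau^{-9/20}$ gives

$$
\|u\|^2\lesssim\nu^{-2}\|\nabla u\|^2+\nu^2\varepsilon^2+\nu^3\delta^2\tau\lesssim\delta^2\tau^{-7/20}.
$$

By (3.8) we also have $\|u\|\lesssim\varepsilon$. Hence $\|u\|^2\lesssim\varepsilon^{4/7}\delta^{10/7}\tau^{-1/4}$. $\square$

**Lemma 4.4.** *We have $\tau\|(u,b)\|^2+\int_0^t\tau\|\nabla u\|^2=o(\delta^2\tau^{3/4})$.*

*Proof.* The field $\xi=\sum_{j=1}^3\Pi_j\tilde z_j$ is admissible, with $|\xi|_1\lesssim\delta r$ and $\|\xi/r\|_1\lesssim\delta\tau^{3/8}$. Lemma 3.5 and (4.1) give $\xi_t=u+e$ and $[B,\xi]=b+e'$, where

$$
e=\sum_j\Pi_j\big([z_j,u]-\partial_tz_j^\sharp\big),\qquad e'=[b,\xi]-\sum_j\Pi_j\big([b,z_j]+[\bar B,z_j^\sharp]\big).
$$

By (4.2) and Lemma 4.2,

$$
\|e/r\|_1\lesssim\tau^{3/8}(\delta U+\varepsilon/\tau),\qquad\|e'\|\lesssim\delta\|b\|_1+\varepsilon\tau^{-1/8}.
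$$

Taking $\phi=\xi$ in (3.7), we find

$$
\frac d{dt}\Big(\langle u,\xi\rangle+\frac12\|\nabla\xi\|^2\Big)+\|b\|^2=\|u\|^2+\langle u,u\cdot\nabla\xi\rangle+\langle u,e\rangle+\langle\nabla e,\nabla\xi\rangle-\langle b,e'\rangle .
$$

The integral of the right side is $o(\delta^2\tau^{3/4})$, by Lemma 4.3, (4.4) and (4.5). For the same reasons,

$$
|\langle u,\xi\rangle|\le\|u\|\int_0^t\|u\|+\|ru\|\Big(\|\xi(0)/r\|+\int_0^t\|e/r\|\Big)=o(\delta^2\tau^{3/4}).
$$

Thus $\int_0^t\|(u,b)\|^2=o(\delta^2\tau^{3/4})$. Now multiply (3.8) by $\tau$ and integrate. $\square$

**Lemma 4.5.** *We have*

$$
\mathcal E_0+\int_0^t\mathcal D_0+\|r^2b\|^2+\|\tilde z/r\|^2=o(\delta^2\tau^{3/4}). \tag{4.8}
$$

*Proof.* Put $\Lambda(v,\phi)=\langle J\times v,\phi\rangle$ and $Q=\Lambda(b_t,u)$. Lemma 3.4 gives

$$
\|u/r^3\|\lesssim\|b_t\|,\qquad|Q|\lesssim\delta\|b_t\|^2. \tag{4.9}
$$

The time derivative of (3.7) is

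$$
\langle u_{tt}+u\cdot\nabla u_t+u_t\cdot\nabla u,\phi\rangle+\langle\nabla u_t,\nabla\phi\rangle+\langle b_t,[B,\phi]\rangle=\Lambda(b_t,\phi). \tag{4.10}
$$

Take $\phi=u_t$ and use $b_{tt}=[B,u_t]+[b_t,u]$. With $E_1=\|u_t\|^2+\|b_t\|^2$, this gives

$$
E_1'+2\|\nabla u_t\|^2=2\Lambda(b_t,u_t)+O(UE_1).
$$

By (3.6) and the Jacobi identity, $\Lambda(b_t,u_t)-\Lambda([B,u_t],u)=\Lambda(B,[u,u_t])$. Consequently

$$
Q'=2\Lambda(b_t,u_t)-\Lambda(B,[u,u_t])+\langle\operatorname{curl}b_t\times b_t,u\rangle+\Lambda([b_t,u],u).
$$

The third term equals $-\langle b_t,b_t\cdot\nabla u\rangle$, and the fourth equals $\langle u\times b_t,\operatorname{curl}(u\times J)\rangle$. Both are $O(UE_1)$ by (4.6) and (4.9). In the second term $[u,u_t]$ is admissible, so the momentum equation and (3.2) give

$$
|\Lambda(B,[u,u_t])|=|\langle u_t+u\cdot\nabla u-\Delta u,[u,u_t]\rangle|\lesssim UE_1+U\|\nabla u\|\|\nabla u_t\|.
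$$

Here we used $\langle u_t,u\cdot\nabla u_t\rangle=0$, $|\Delta u|\lesssim U/r$ and $\|u\|_{L^3}\lesssim1$. Therefore

$$
(E_1-Q)'+2\|\nabla u_t\|^2\lesssim UE_1+U\|\nabla u\|\|\nabla u_t\|. \tag{4.11}
$$

Integration gives $\int_0^t\|\nabla u_t\|^2\lesssim\varepsilon^2+\delta^3$. By Hölder's inequality and (4.4), it follows that $\int_0^t\tau^{5/2}\|\nabla u_t\|^2=o(\delta^2\tau^{3/4})$.

Let $\rho=R_0L$. A cutoff and Bogovskii's operator [10] produce a divergence-free field $v$, zero for $r<\rho$ and equal to $u_t$ for $r>2\rho$, such that

$$
\|\nabla v\|+\rho^{-1}\|u_t-v\|\lesssim\|\nabla u_t\|.
$$

Since $\langle u_t,v\rangle=-\langle\nabla u+F,\nabla v\rangle$, we get from (4.7)

$$
\|u_t\|^2\lesssim\tau^{1/2}\|\nabla u_t\|^2+\big(\|\nabla u\|+\tau^{-1/2}\|b\|\big)\|\nabla u_t\|.
$$

With Lemma 4.4, this shows that $\int_0^t\tau^2\|u_t\|^2=o(\delta^2\tau^{3/4})$.

Next take $\phi=u$ in (4.10):

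$$
\frac d{dt}\Big(\langle u_t,u\rangle+\frac12\|\nabla u\|^2\Big)+\|b_t\|^2-Q=\|u_t\|^2+\langle u\cdot\nabla u,u_t\rangle .
$$

Multiplying by $\tau^2$ and using Lemma 4.4, we obtain

$$
\tau^2\|\nabla u\|^2+\int_0^t\tau^2E_1=o(\delta^2\tau^{3/4}).
$$

Now multiply (4.11) by $\tau^3$. By (4.4) and (4.5), the right side contributes $O(\delta^3\tau^{3/4})$. Together with (4.9), this bounds $\mathcal E_0+\int_0^t\mathcal D_0$.

The last two terms of (4.8) follow from (4.2) and the time integral of $\|r^2b_t\|+\|\partial_tz_j/r\|\lesssim\|\nabla u\|$. $\square$

### 4.3. The estimates at highest order

Set

$$
\mathcal G=\mathcal D+\delta^2\tau^{-1/4},\qquad \ell=\|w^{1/2}u/r\|_N+\|b\|_{N-1}+\|u_t\|_{H^{N-1}} .
$$

Then $\mathcal E/\tau\le\mathcal G$ and $\int_0^t\mathcal G\lesssim\delta^2\tau^{3/4}$.

**Lemma 4.6.** *We have $\|u\|_{H^N}^2+\int_0^t\ell^2=o(\delta^2\tau^{3/4})$.*

*Proof.* For the first two terms of $\ell$, interpolate between $\mathcal D^{1/2}$ and

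$$
\|w^{1/2}u/r\|+\|b\|\lesssim\|(u,b)\|+\kappa^{-1}\tau^{1/2}\|\nabla u\|=o(\delta\tau^{-1/8}).
$$

For the rest we may assume $t\ge1$, by Proposition 3.2.

Apply Lemma 3.1 to $u_t$ with $k=N-3$. Since $B_t=[B,u]$, the force consists of $-\partial_t(u\cdot\nabla u)$ and of products $\nabla^iB\,\nabla^jB\,\nabla^lu$ with $i+j+l=2$. As $\|(u,b)\|_{L^\infty}\lesssim\delta$, Moser's inequality gives

$$
|\!|\!|u_t|\!|\!|_{N-1}\lesssim\varepsilon+|\!|\!|u|\!|\!|_{N-1}+\delta\big(|\!|\!|b|\!|\!|_{N-1}+|\!|\!|u|\!|\!|_{N+1}\big).
$$

By (4.4) and $b_t=[B,u]$ we also have

$$
|\!|\!|u|\!|\!|_{N+1}\lesssim\delta\tau^{3/8}+|\!|\!|u_t|\!|\!|_{N-1},\qquad|\!|\!|b|\!|\!|_{N-1}\lesssim\delta\tau^{3/8}+|\!|\!|u|\!|\!|_{N-1}+\delta|\!|\!|b|\!|\!|_{N-1}.
$$

Interpolate $|\!|\!|u|\!|\!|_{N-1}$ between $|\!|\!|u|\!|\!|_{N+1}$ and $|\!|\!|u|\!|\!|_0=o(\delta\tau^{3/8})$. After absorption, $|\!|\!|u_t|\!|\!|_{N-1}=o(\delta\tau^{3/8})$. Finally,

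$$
\|u(t)\|_{H^N}^2\lesssim\varepsilon^2+\int_0^t\|u\|_{H^{N+1}}\|u_t\|_{H^{N-1}}.\qquad\square
$$

From now on $\delta+\varepsilon/\delta$ is small in terms of $\kappa$. A function $\mathcal R(t)$ is called *negligible* if

$$
\int_0^t|\mathcal R|\lesssim\kappa\delta^2\tau^{3/4}.
$$

By (4.5) and Lemma 4.6, the functions $\kappa\mathcal G$, $U\mathcal E$, $\ell\mathcal G^{1/2}$ and $\kappa^{-2}\ell^2$ are negligible. All initial values below are $o(\delta^2)$. Put $\chi_0=1-\chi(s)$ and $\chi_1=\chi(4s)$.

**Lemma 4.7.** *Let $\mathcal D_1=\sum_{|\alpha|\le N}\|w^{1/2}\nabla Z^\alpha u\|^2$. Then*

$$
\|w^{1/2}u\|_N^2+\big\|r^2|b|_N\big\|_{L^2(s>1)}^2+\sum_{|\alpha|=N}\|\chi_0Z^\alpha b\|^2+\int_0^t\mathcal D_1\lesssim\kappa\delta^2\tau^{3/4}.
$$

*Proof.* *Away from the boundary.* The vorticity $\varpi=\operatorname{curl}u$ and the current $J$ satisfy

$$
\begin{aligned}
\varpi_t+u\cdot\nabla\varpi-\Delta\varpi-B\cdot\nabla J&=\varpi\cdot\nabla u-J\cdot\nabla B,\\
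J_t+u\cdot\nabla J-B\cdot\nabla\varpi&=\sum_k(\nabla B_k\times\partial_ku-\nabla u_k\times\partial_kB).
\end{aligned}
$$

Apply a Cartesian derivative $\partial^\alpha$ with $|\alpha|\le N-1$, and move the commutators to the right. By (3.1), the resulting right sides $f$ and $g$ satisfy

$$
\|r^{|\alpha|+1}f\|_{0,A}\lesssim U\|u\|_{N,A}+\|b/r^3\|_{N,A},\qquad\|r^{|\alpha|+1}g\|_{0,A}\lesssim U\|b\|_{N,A}+\|u/r^3\|_{N,A}.
$$

Let $\mu=\chi_1^2r^{2|\alpha|+2}$, and test the two equations with $\mu w\,\partial^\alpha\varpi$ and $\mu W\partial^\alpha J$. Since $\|w^{-1/2}r^2b\|_N\lesssim\mathcal G^{1/2}$, the terms $f$ and $g$ contribute $O(U\mathcal E+\ell\mathcal G^{1/2})$. The terms in which $\partial_t+u\cdot\nabla$ or $\Delta$ falls on a weight contribute $O(U\mathcal E+\kappa^{-2}\ell^2)$. The two coupling terms add up to

$$
\int\big(B\cdot\nabla(\mu w)\big)\,\partial^\alpha\varpi\cdot\partial^\alpha J-\int\mu(W-w)\,\partial^\alpha J\cdot(B\cdot\nabla\partial^\alpha\varpi).
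$$

By (4.3) this is $O(\ell\mathcal G^{1/2}+\kappa\mathcal G)$. All errors are thus negligible, and

$$
\int\mu\big(w|\partial^\alpha\varpi|^2+W|\partial^\alpha J|^2\big)+\int_0^t\!\!\int\mu w|\nabla\partial^\alpha\varpi|^2\lesssim\kappa\delta^2\tau^{3/4}.
$$

Interior div–curl estimates convert this into the asserted bounds on $\{s>1\}$. Their lower-order terms are controlled by (4.8), Lemma 4.6 and the following consequence of (3.2):

$$
\|w^{1/2}u\|^2\lesssim\|r^2\varpi\|^2+\kappa^{-2}\tau\|u\|^2 .
$$

*Near the boundary.* Work in the collar $\{s<2\}$, and normalize $p$ to have mean zero there. Then (1.3) gives, in the collar,

$$
\|p\|_{H^N}\lesssim\mathcal G^{1/2}+\ell,\qquad\|p\|_{H^{N-1}}\lesssim\ell. \tag{4.12}
$$

Apply $Z^\alpha$ with $|\alpha|=N$ to (1.3), and test with $\chi_0^2Z^\alpha u$ and $\chi_0^2Z^\alpha b$. Since $Z^\alpha u$ vanishes on $\partial\Omega$, the leading magnetic terms cancel.

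In the first equation, the commutators and lower-order terms have norm $O(\mathcal G^{1/2}+\ell+U\mathcal E^{1/2})$. They are paired with $\chi_0^2Z^\alpha u$, whose norm is $O(\min(\ell,\mathcal E^{1/2}))$. In the second equation they have norm $O(\ell+U\mathcal E^{1/2})$, and they are paired with $\chi_0^2Z^\alpha b$. The pressure term is controlled by (4.12) and $\|\operatorname{div}(\chi_0^2Z^\alpha u)\|\lesssim\ell$. Hence

$$
\frac d{dt}\big(\|\chi_0Z^\alpha u\|^2+\|\chi_0Z^\alpha b\|^2\big)+2\|\chi_0\nabla Z^\alpha u\|^2
$$

is negligible. Together with Lemma 4.6, this proves the lemma. $\square$

We now recover the dissipation of the magnetic field.

**Lemma 4.8.** *For $0\le j\le3$ and $|\alpha|=N-1$,*

$$
\|\nabla\mathcal L^\alpha\tilde z_j\|^2+\int_0^t\|Z_jZ^\alpha b\|^2\lesssim\kappa^{1/2}\delta^2\tau^{3/4}.
$$

*Proof.* Let $\sum'$ denote the sum over splittings of the word $\alpha$ into complementary subwords $\beta,\gamma$ with $|\beta|\ge1$.

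*Step 1: bounds for the multiplier.* For every $|\alpha|\le N-1$, (3.4) and (4.1) give

$$
[B,\mathcal L^\alpha\tilde z_j]=\hat{\mathcal L}^\alpha\hat{\mathcal L}_jb-\hat{\mathcal L}^\alpha[B,z_j^\sharp]-\sum{}'\,[\hat{\mathcal L}^\beta b,\mathcal L^\gamma\tilde z_j]. \tag{4.13}
$$

By (3.1) and (4.2), the last two terms have norm

$$
O\big(\varepsilon\tau^{-1/8}+\delta\|b\|_N+\delta\|\tilde z/r^3\|_{N-1}\big).
$$

Similarly $\|[\bar B,\tilde z_j]\|_{N-2}\lesssim\mathcal G^{1/2}+\delta\|\tilde z/r^3\|_{N-1}$. Lemma 3.4, (3.5) and absorption now bound $\|\tilde z/r^3\|_{N-1}$. In view of (4.3),

$$
\|\tilde z/r^3\|_{N-1}+\|w^{-1/2}\tilde z/r\|_{N-1}\lesssim\mathcal G^{1/2}. \tag{4.14}
$$

Fix $j$ and $|\alpha|=N-1$, and put

$$
\zeta=\mathcal L^\alpha\tilde z_j,\qquad \mathcal M=\mathcal L'_{Y_j}(\mathcal L')^\alpha,\qquad\hat{\mathcal M}=\hat{\mathcal L}'_{Y_j}(\hat{\mathcal L}')^\alpha .
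$$

The field $\zeta$ is admissible and $\hat{\mathcal M}$ preserves gradients. Therefore

$$
\big\langle\hat{\mathcal M}(u_t+u\cdot\nabla u-\Delta u-J\times B),\zeta\big\rangle=0. \tag{4.15}
$$

*Step 2: the magnetic term.* Since $\hat{\mathcal L}_{Y_j}B=0$, (3.4) yields

$$
\hat{\mathcal M}(J\times B)=\operatorname{curl}\mathcal Mb\times B+f,\qquad f=\hat{\mathcal L}'_{Y_j}\sum{}'\operatorname{curl}(\mathcal L')^\gamma b\times\hat{\mathcal L}^\beta b .
$$

Each factor $b$ in $f$ carries at most $N$ derivatives, and together they carry at most $N+1$. Thus $\|r^3f\|\lesssim\delta\|b\|_N$, and $\langle f,\zeta\rangle=O(\delta\mathcal G)$ by (4.14).

By (4.6), (4.13) and (4.14), both $\mathcal Mb$ and $[B,\zeta]$ differ from $Z_jZ^\alpha b$ by $O(\ell+\kappa\mathcal G^{1/2})$ in $L^2$. Hence (3.6) gives

$$
-\langle\hat{\mathcal M}(J\times B),\zeta\rangle=\|Z_jZ^\alpha b\|^2+\mathcal R .
$$

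*Step 3: the inertial terms.* Moving $\hat{\mathcal L}'_{Y_j}$ onto $\zeta$ shows that $\langle\hat{\mathcal M}(u\cdot\nabla u),\zeta\rangle=O(U\mathcal E)$. The same bound holds for $\langle(\partial_t\hat{\mathcal M})u,\zeta\rangle$, because $|\partial_tz_j|_1\lesssim rU$. Next,

$$
\zeta_t=\mathcal L^\alpha\big([Z_j+z_j^\sharp,u]+[\tilde z_j,u]-\partial_tz_j^\sharp\big), \tag{4.16}
$$

so (3.1) and (4.2) give $|\langle\hat{\mathcal M}u,\zeta_t\rangle|\lesssim\ell^2+U\mathcal E+\varepsilon\tau^{-5/8}\mathcal E^{1/2}$. Therefore

$$
\langle\hat{\mathcal M}(u_t+u\cdot\nabla u),\zeta\rangle=\frac d{dt}\langle\hat{\mathcal M}u,\zeta\rangle+\mathcal R .
$$

*Step 4: the viscous term.* Integrating by parts the outermost field in $\mathcal L^\alpha$ gives, for any tensor $g$,

$$
|\langle g,\nabla\zeta\rangle|\lesssim\int\Big(|g|+\sum_i|Z_ig|\Big)\frac{|\tilde z|_{N-1}}r. \tag{4.17}
$$

Let $h=\mathcal L^\alpha\mathcal L_ju+[z_j,\mathcal L^\alpha u]$. The expressions $\hat{\mathcal M}\Delta u$ and $\Delta h$ have the same terms of order $N+2$ in $u$. Their terms of order $N+1$ either have a coefficient containing $z_j$ or are of the form $a\nabla^2Z^\gamma u$ with $|\gamma|=N-1$. Thus

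$$
\hat{\mathcal M}\Delta u=\Delta h+\operatorname{div}\sum_{|\gamma|=N-1}a_\gamma\nabla Z^\gamma u+O\big(r^{-2}(|u|_N+\delta|u|_{N+1})\big),
$$

with tensors $a_\gamma$ satisfying $|a_\gamma|_1\lesssim1$. After pairing with $\zeta$, the last term is negligible by (4.14). The middle term is $O(\mathcal D_1^{1/2}\mathcal G^{1/2})$ by (4.17) and (4.14).

By (4.16),

$$
h=\zeta_t+\mathcal L^\alpha\partial_tz_j^\sharp-\sum{}'\,[\mathcal L^\beta z_j^\sharp,\mathcal L^\gamma u]-\sum{}'\,[\mathcal L^\beta\tilde z_j,\mathcal L^\gamma u].
$$

Since $w\gtrsim\tau$ on the support of $z_j^\sharp$, the gradients of the second and third terms have norm $O(\varepsilon\tau^{-5/8}+\varepsilon\tau^{-1/2}\ell)$. Their products with $\nabla\zeta$ are negligible.

For the last sum, put $g=\nabla[\mathcal L^\beta\tilde z_j,\mathcal L^\gamma u]$ and distinguish two cases.

- If $|\gamma|\le1$, the only term with $N+1$ derivatives of $\tilde z_j$ is $-u\cdot\nabla\nabla\zeta$, which is orthogonal to $\nabla\zeta$. So $\langle g,\nabla\zeta\rangle=O(U\mathcal E)$ by (4.6).
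- If $|\gamma|\ge2$, then $Z_ig$ contains at most $N$ derivatives of $\tilde z_j$, at most $N+1$ of $u$, and at most $N+2$ in all. By (3.1) with $i_0=1$ and $k_0=2$, the norms of $g$ and $Z_ig$ on a shell are $O(\delta\|u/r\|_{N+1,A}+U\|\tilde z/r\|_{N,A})$. So $\langle g,\nabla\zeta\rangle=O(\delta\mathcal G+U\mathcal E)$ by (4.17) and (4.14).

Inserting Steps 2–4 into (4.15), we arrive at

$$
\frac d{dt}\Big(\frac12\|\nabla\zeta\|^2+\langle\hat{\mathcal M}u,\zeta\rangle\Big)+\|Z_jZ^\alpha b\|^2\le C\mathcal D_1^{1/2}\mathcal G^{1/2}+\mathcal R .
$$

Integrate in time, use $|\langle\hat{\mathcal M}u,\zeta\rangle|\lesssim\|w^{1/2}u\|_N\,\mathcal E^{1/2}$, and apply Lemma 4.7. $\square$

It remains to estimate the normal derivatives.

**Lemma 4.9.** *We have*

$$
\|b\|_{H^N(s<1)}^2+\int_0^t\big(\|u\|_{H^{N+1}(s<1)}^2+\|b\|_{H^N(s<1)}^2\big)\lesssim\kappa^{1/2}\delta^2\tau^{3/4}.
$$

*Proof.* Let $\Gamma^\beta$ denote words in $Z_1,Z_2,Z_3$. They commute with $\partial_s$ and with $\chi_0$. For $0\le k\le N$ set

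$$
\mathcal P_k=\sum_{|\beta|=N-k}\|\chi_0\Gamma^\beta\partial_s^k(\nabla u,b,p)\|^2 .
$$

For $|\beta|=N$, the function $\chi_0\Gamma^\beta p$ has mean zero. Nečas' inequality in the collar [10], (1.3) and (4.12) give

$$
\|\chi_0\Gamma^\beta p\|\lesssim\|\nabla(\chi_0\Gamma^\beta p)\|_{H^{-1}}\lesssim\|\chi_0\Gamma^\beta(\nabla u,b)\|+\ell+\delta\mathcal G^{1/2}.
$$

By Lemmas 4.7 and 4.8, $\int_0^t\mathcal P_0\lesssim\kappa^{1/2}\delta^2\tau^{3/4}$.

With $a=|\nabla s|^2$, the momentum equation takes the form

$$
a\partial_s^2u+\partial_sb-\partial_sp\,\nabla s=u_t+u\cdot\nabla u-b\cdot\nabla b+f, \tag{4.18}
$$

where $f$ is a linear combination, with smooth coefficients, of $\Gamma(\nabla u,b,p)$, $\nabla u$ and $b$. Since $u$ and $b$ are divergence free, $\nabla s\cdot(a\partial_s^2u+\partial_sb)$ is a combination of the same kind. So (4.18) determines $\partial_sp$ and $a\partial_s^2u+\partial_sb$ separately.

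Let $k\ge1$ and $|\beta|=N-k$, and put $X=\Gamma^\beta\partial_s^kb$ and $V=\Gamma^\beta\partial_s^{k+1}u$. Applying $\Gamma^\beta\partial_s^{k-1}$, we obtain

$$
\|\chi_0(aV+X)\|^2+\|\chi_0\Gamma^\beta\partial_s^kp\|^2\lesssim\mathcal P_{k-1}+\ell^2+\delta^2\mathcal G. \tag{4.19}
$$

The induction equation gives $X_t+u\cdot\nabla X=V+g$, with $\|\chi_0g\|\lesssim\ell+\delta\mathcal G^{1/2}+U\mathcal E^{1/2}$. Test it with $\chi_0^2aX$ and write $aV=(aV+X)-X$. Then

$$
\frac d{dt}\int\chi_0^2a|X|^2+\|\chi_0X\|^2\le C\mathcal P_{k-1}+\mathcal R .
$$

This controls $X$, and (4.19) then controls $V$ and the pressure. The remaining part of $\chi_0\Gamma^\beta\partial_s^k\nabla u$ has norm $O(\mathcal P_{k-1}^{1/2}+\ell)$. Induction on $k$ bounds $\int_0^t\mathcal P_k$ and $\|\chi_0X\|^2$. The purely tangential derivatives of $b$ are bounded in Lemma 4.7. $\square$

### 4.4. Completing the proof of Theorem 1.1

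Lemmas 4.6–4.9 bound $\int_0^t\mathcal D$ and the first two terms of $\mathcal E$ by $C\kappa^{1/2}\delta^2\tau^{3/4}$. For the third term, write

$$
[\bar B,\tilde z_j]=\hat{\mathcal L}_jb-[b,\tilde z_j]-[b,z_j^\sharp]-[\bar B,z_j^\sharp].
$$

By (3.1) and (4.2),

$$
\|r^2[\bar B,\tilde z_j]\|_{N-1}\lesssim\|r^2b\|_N+\delta\mathcal E^{1/2}+\varepsilon\tau^{3/8}.
$$

Now (3.5) with $a=-1$, Lemma 4.8 and (4.8) give the same bound for $\|\tilde z/r\|_N^2$. Together with (4.8), we have shown that (4.4) implies

$$
\mathcal E_0+\mathcal E+\int_0^t(\mathcal D_0+\mathcal D)\le C_1\kappa^{1/2}\delta^2\tau^{3/4}, \tag{4.20}
$$

provided that $\delta+\varepsilon/\delta$ is small in terms of $\kappa$. The constant $C_1$ depends only on $\Omega$ and $\bar B$.

Choose first $\kappa$ with $C_1\kappa^{1/2}\le1/2$. Then set $\delta=C_0\varepsilon$ with $C_0$ large, and finally take $\varepsilon_0$ small. By Proposition 3.2, (4.1) and (4.2), assumption (4.4) holds with $T=1$. By (4.20) and continuity, it holds for every $T<T^*$.

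In particular $\|(u,b)\|_{H^N}\lesssim\varepsilon\tau^{3/8}$, so $T^*=\infty$. The bound on $\mathcal E_0$ is (1.5), and (1.4) follows from (4.5) and (4.6). $\square$

## 5. The proof of Theorem 1.4

Only the lower bound is left. Along a line of $B_0$ we have $|d\omega/ds|\lesssim\varepsilon(1+s)^{-3/2}$. Hence $\omega$ converges, uniformly in the foot point $y$, to a continuous limit $\omega_{B_0}(y)$. By construction, $\omega_{\bar B}(y)=\omega(y)$.

Let $\Theta_0(x)=\omega(y)$, where $y$ is the foot point of the line of $B_0$ through $x$. As in Lemma 4.1, $|\nabla\Theta_0|\lesssim1/r$. Solve $\Theta_t+u\cdot\nabla\Theta=0$ with this initial value. Then $B\cdot\nabla\Theta=0$, and $\Theta=\omega$ on $\partial\Omega$. The trajectory estimate in Lemma 4.2 gives $|\nabla\Theta|\lesssim1/r$ for all times.

The function $f=\omega-\Theta$ vanishes on $\partial\Omega$ and satisfies $B\cdot\nabla f=b\cdot\nabla\omega$. Lemma 3.4, (3.2) and (1.5) therefore give

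$$
\|f(t)/r^2\|\lesssim\|b(t)\|,\qquad\|f(t)-f(0)\|\lesssim\int_0^t\|u/r\|\lesssim\varepsilon\tau^{3/8}. \tag{5.1}
$$

By hypothesis there are $c_1>0$ and a nonempty open set $O\subset\partial\Omega$ such that $|f(0)|\ge c_1$ on the far part of the flux tube of $B_0$ issued from $O$. The flux through this tube is constant, and $B_0\cdot\nabla s\approx1$. So the spherical measure of its sections $\{s=\text{const}\}$ is bounded below. Since $dx=m\,ds\,d\omega$, there is $c_2>0$ with

$$
\|f(0)/r^2\|_{L^2(r>R)}\ge c_2R^{-1/2}
$$

for all large $R$. Combining this with (5.1), we obtain

$$
C\|b(t)\|\ge c_2R^{-1/2}-C\varepsilon R^{-2}\tau^{3/8}.
$$

Take $R=K\tau^{1/4}$ with $K$ a large constant. The right side is then at least $\frac12c_2K^{-1/2}\tau^{-1/8}$, which proves Theorem 1.4. $\square$

**Remark 5.1.** Arbitrarily small data satisfying the hypotheses of Theorem 1.4 exist. Take $\varphi\in C_c^\infty(0,\infty)$ with integral one. For small $\theta\ne0$, the field $\bar B+\theta\varphi(s)Z_3$ has its directions at infinity rotated by the angle $\theta$. Hold this field at rest by a body force opposite to its Lorentz force, and switch that force off smoothly during $-1<t<-1/2$. The local theory, with this force included, gives compatible data of size $O(\theta)$ at $t=0$. The flow fixes the boundary and the directions at infinity, so $\omega_{B_0}\ne\omega_{\bar B}$.
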